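# Sharper Approximation and Lossy Kernelization Bounds for Vertex-Disjoint Shortest Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Maximum Vertex-Disjoint Shortest Paths, one is given a graph with $n$ vertices, $m$ edges, and $k$ terminal pairs, and wants to link as many pairs as possible by vertex-disjoint shortest paths. Bentert, Fomin, and Golovach excluded an $o(k)$-approximation in $f(k)\operatorname{poly}(n)$ time under the gap-ETH, and a polynomial-time $m^{1/2-\varepsilon}$-approximation unless P = NP.

We first obtain the optimal bound $o(k)$ from FPT ≠ W[1] alone, on unweighted directed graphs. On unweighted undirected graphs, the same assumption excludes the ratio $k^{1-\varepsilon}$.

Second, we raise the polynomial-time lower bound to $\sqrt m/\log^{O(1)}m$ on unweighted undirected subcubic graphs, assuming that NP has no randomized subexponential-time algorithms. The greedy algorithm is therefore optimal up to a polylogarithmic factor. These reductions start from exact problems and do not use the PCP theorem.

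Finally, let $\ell$ be the number of edges in an optimal solution. We show that weighted undirected instances have no polynomial-size $\ell^{1/2-\varepsilon}$-approximate kernel unless NP ⊆ coNP/poly. This determines the exponent in an open problem of Bentert, Fomin, and Golovach.

## 1 Introduction

The problem of linking $k$ terminal pairs by vertex-disjoint shortest paths goes back to Eilam-Tzoreff [11]. For positive lengths and constant $k$, it can be solved in polynomial time on undirected graphs [17, 3] and, by recent work, on directed graphs [1, 4, 18]. The algorithm of Lochet, Ramanujan, and Saurabh [18] covers both cases in $n^{O(k^2)}$ time. This paper concerns the optimization version.

> **Maximum Vertex-Disjoint Shortest Paths (MDSP)**
>
> *Input:* A directed or undirected graph with non-negative edge lengths, and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$.
>
> *Task:* Find a largest set $S\subseteq[k]$ together with pairwise vertex-disjoint paths $(P_i)_{i\in S}$, where $P_i$ is a shortest $s_i$-$t_i$-path.

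We write OPT for the optimum and $\ell$ for the smallest number of edges in an optimal solution.

Chitnis, Thomas, and Wirth [8] excluded ratios below two under the gap-ETH. The work closest to ours is that of Bentert, Fomin, and Golovach [2]. For running time $f(k)\operatorname{poly}(n)$, they excluded the ratio $k^{o(1)}$ under FPT ≠ W[1] and the ratio $o(k)$ under the gap-ETH. For polynomial time, they proved that the ratio $m^{1/2-\varepsilon}$ is NP-hard and that a greedy algorithm achieves $\min\{\sqrt n,\lceil\sqrt\ell\rceil\}$. They also ruled out exact polynomial kernels for the parameter $\ell$. They asked whether polynomial-size lossy kernels of ratio $o(\sqrt\ell)$, or even of constant ratio, exist.

The inapproximability results of [2] inherit their gaps from Clique [5, 7, 13, 14, 22], so they are limited by what is known for that problem. For example, combining their reduction with the theorem of Khot and Ponnuswami [15] excludes the ratio $\sqrt m/2^{(\log m)^{3/4+\varepsilon}}$, unless NP has randomized quasi-polynomial-time algorithms. The dependence on the gap-ETH is a particular concern, because Koana and Kumabe [16] report that the weaker ETH has been refuted. We use neither hypothesis.

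Related bounds are known when the paths need not be shortest. On acyclic digraphs, the ratio $n^{1/2-\varepsilon}$ is NP-hard [6]. Włodarczyk [21] proved that every constant ratio is W[1]-hard there, by sending the paths through a sequence of copies of an exact instance. On general digraphs, Guruswami et al. [12] obtained a gap of $k$ versus $1$. Their result applies to MDSP if all arcs have length zero, a setting in which two pairs are already NP-hard. All our results hold for positive lengths.

**Our results.** We create the gap inside the routing problem itself.

Theorem 1 excludes an $o(k)$-approximation in $f(k)\operatorname{poly}(n)$ time under FPT ≠ W[1] on unweighted directed graphs. This is optimal, since the algorithms for a constant number of pairs give a polynomial-time $\max\{1,\varepsilon k\}$-approximation for every fixed $\varepsilon>0$.

Theorem 2 excludes the ratio $\sqrt m/\log^{O(1)}m$ in polynomial time on unweighted undirected graphs. The same construction shows that the ratio $k^{1-\varepsilon}$ is W[1]-hard on these graphs (Theorem 3). We do not reach $o(k)$ in the undirected case.

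Theorem 4 shows that polynomial-size lossy kernels cannot improve the exponent of the greedy algorithm. Table 1 gives an overview.

| Setting | Assumption | Previously excluded | Excluded here |
|---|---|---|---|
| $f(k)\operatorname{poly}(n)$ time, directed | FPT ≠ W[1] | $k^{o(1)}$ | $\boldsymbol{o(k)}$ |
| $f(k)\operatorname{poly}(n)$ time, undirected | FPT ≠ W[1] | $k^{o(1)}$ | $\boldsymbol{k^{1-\varepsilon}}$ |
| polynomial time, undirected | NP ⊄ BPQP | $\sqrt m/2^{(\log m)^{3/4+\varepsilon}}$ | $\boldsymbol{\sqrt m/2^{(\log m)^{\varepsilon}}}$ |
| polynomial time, undirected | NP ⊄ BPSUBEXP | as in the row above | $\boldsymbol{\sqrt m/\log^{O(1)}m}$ |
| kernel of size $\operatorname{poly}(\ell)$, undirected | NP ⊄ coNP/poly | exact kernels | $\boldsymbol{\ell^{1/2-\varepsilon}}$ |

*Table 1: Excluded approximation ratios. The new bounds in the first four rows hold for unweighted subcubic graphs. The last one uses polynomially bounded positive integer lengths.*

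## 2 Preliminaries

We write $[x]=\{1,\dots,x\}$, and $\log$ has base two. A graph is *subcubic* if every vertex is incident to at most three edges or arcs. Approximation algorithms run in polynomial time unless stated otherwise, and ratios that depend on $m$ are required only for large $m$. Functions of a parameter are computable. We put
$$\mathrm{BPQP}=\mathrm{BPTIME}\big(2^{\log^{O(1)}n}\big),\qquad \mathrm{BPSUBEXP}=\bigcap_{\delta>0}\mathrm{BPTIME}\big(2^{n^\delta}\big).$$

> **Multicolored Clique**
>
> *Input:* A graph $H$ whose vertex set is partitioned into independent sets $V_c=\{v^c_0,\dots,v^c_{\nu-1}\}$, $c\in[q]$, called colors.
>
> *Question:* Does $H$ have a clique of size $q$?

This problem is W[1]-hard for the parameter $q$ [9]. We assume $q\ge3$ and $\nu\ge2$. A 3-Sat formula with $q$ clauses gives an equivalent instance with $\nu=3$: pad every clause to three literal occurrences by repetition, and join non-complementary occurrences in different clauses.

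A *$(k,q)$-perfect hash family* is a set of functions $[k]\to[q]$ such that every $q$-subset of $[k]$ is mapped bijectively by one of them. A family of size $2^{O(q)}\log k$ can be computed in $2^{O(q)}k\log k$ time [20].

A *polynomial-size $\alpha$-approximate kernel* [19] for the parameter $\ell$ consists of two polynomial-time algorithms. The first maps an instance to a reduced instance of size $\operatorname{poly}(\ell)$. The second, which also sees the original instance, lifts every $\gamma$-approximate solution of the reduced instance to a $\gamma\alpha$-approximate solution of the original one. We need this only for $\gamma=1$, and both algorithms may be told the value of $\ell$.

Section 4 uses two known results.

**Fact 1** (Håstad [13], Zuckerman [22]). *For every $\delta>0$, there is a polynomial-time map from 3-Sat formulas to graphs with the following property. If the graph has $N$ vertices, then its independence number is at least $N^{1-\delta}$ if the formula is satisfiable, and at most $N^\delta$ otherwise.*

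In an *oracle communication protocol*, a polynomial-time player who holds the input talks to a computationally unbounded player who does not. The cost is the number of bits sent by the first player.

**Fact 2** (Dell and van Melkebeek [10]). *Let $t=t(s)$ be polynomially bounded. Suppose that a protocol of cost $O(t\log t)$ decides whether at least one of $t$ given 3-Sat formulas, each of size at most $s$, is satisfiable. Then* NP ⊆ coNP/poly.

## 3 Approximation

In the reductions of [2, 3], a path selects one vertex of $H$ and keeps it. In ours, a path repeatedly selects a vertex and forgets it again, so it can take part in many independent tests of $H$. We arrange that every large set of paths has to carry out one complete test. The difficulty is to ensure that a shortest path cannot skip a test by using the edges intended for another pair.

### 3.1 Directed graphs

In a directed graph, two shortest paths can meet many times without being able to exchange subpaths, provided that they run in opposite directions. We use this to let one path inspect all the others. Opposite traversal of shared vertices also appears, with a different mechanism, in a reduction to Directed $k$-Path in [16].

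**Theorem 1.** *Let $\alpha\ge1$ be a function such that $k/\alpha(k)$ is unbounded. Unless* FPT = W[1], *MDSP has no $\alpha(k)$-approximation in $f(k)\operatorname{poly}(n)$ time. In particular, it has no $o(k)$-approximation in this time. This holds on unweighted subcubic directed graphs with terminals of degree one.*

*Proof.* Let $H$ be an instance of Multicolored Clique. By adding isolated edges, we may assume that any two colors are joined by an edge. For an arbitrary $k>q$, we construct an instance with $k$ pairs such that
$$\mathrm{OPT}=k\ \text{ if $H$ has a $q$-clique},\qquad \mathrm{OPT}\le q\ \text{ otherwise.}\tag{1}$$
We first allow positive integer lengths and parallel arcs.

*Construction.* Let $\mathcal F$ be a $(k,q)$-perfect hash family. A *slot* is a triple $(\psi,\{a,b\},j)$, where $\psi\in\mathcal F$, $a\ne b$ are colors, and $j\in[k]$. Let $\sigma$ be the number of slots, and put
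$$h_c=\nu^3(3\sigma+1)^{c-1},\qquad L_c=3\sigma h_c\qquad(c\in[k]).$$
Then $L_1+\dots+L_{c-1}<h_c$.

The graph consists of regions $Z_k,Z_{k-1},\dots,Z_1$. Each vertex of $Z_c$ has an integer position in $[0,L_c]$, and the length of an arc of $Z_c$ is the distance between the positions of its ends. Divide $[0,L_c]$ into $\sigma$ intervals of length $3h_c$ and assign them to the slots in lexicographic order. The slots with a common $\psi$ form a *round*. The slots with a common $(\psi,\{a,b\})$ form a *phase*.

In $Z_c$, the pair $c$ is the *inspector* and the pairs $j<c$ are *carriers*.

- Carrier $j$ has a private *junction* vertex at every boundary of a round, including $0$ and $L_c$. In round $\psi$, it has one *track* for each $z\in V_{\psi(j)}$. This is a directed path from the left junction of the round to the right one.
- The inspector has a private junction at every boundary of a phase. In phase $(\psi,\{a,b\})$, it has one track for each edge $e$ between $V_a$ and $V_b$. These tracks are directed from right to left.
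- If $\psi(j)\in\{a,b\}$ and $z\in V_{\psi(j)}\setminus e$, then track $z$ of carrier $j$ and track $e$ of the inspector share one *conflict vertex*. It lies in the middle third of the slot $(\psi,\{a,b\},j)$.

A slot has at most $\nu^3\le h_c$ conflict vertices, and we give them distinct positions. A track visits its conflict vertices in order of position and has no other inner vertices.

For $j<c$, identify the last junction of pair $j$ in $Z_c$ with its first junction in $Z_{c-1}$, where first and last refer to the direction of its tracks. Let $s_j$ be its first junction in $Z_k$ and $t_j$ its last junction in $Z_j$. No path can return to a region that it has left.

*Shortest paths.* Fix $j$. We show by induction on $c\ge j$ that the shortest paths from the first junction of $j$ in $Z_c$ to $t_j$ are exactly those that follow tracks of $j$. All such paths have length $L_c+\dots+L_j$.

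For $c=j$, the path stays in $Z_j$ and moves from position $L_j$ to position $0$. It has length at least $L_j$, with equality exactly if it uses only arcs of the inspector.

For $c>j$, the path leaves $Z_c$ at the last junction of some carrier $j'$. Its length inside $Z_c$ is $L_c$ plus twice the length of the inspector arcs that it uses. If $j'=j$, the claim follows by induction. Suppose that $j'\ne j$. Different carriers are vertex-disjoint in $Z_c$, so the path uses inspector arcs to get from a conflict vertex of one carrier to a conflict vertex of another. These vertices lie in the middle thirds of different slots. The additional length therefore exceeds $h_c>L_{c-1}+\dots+L_j$, and the path is not shortest.

*The gap.* Suppose that $\{z_1,\dots,z_q\}$ is a clique with $z_a\in V_a$. In every region, let carrier $j$ take track $z_{\psi(j)}$ in round $\psi$, and let the inspector take track $\{z_a,z_b\}$ in phase $(\psi,\{a,b\})$. No conflict vertex is used twice, so $\mathrm{OPT}=k$.

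Conversely, suppose that $q+1$ pairs are linked. Let $c$ be the largest of their indices, and let $\psi\in\mathcal F$ map the other $q$ indices bijectively to $[q]$. In round $\psi$ of $Z_c$, the linked carrier of color $a$ takes a track $z_a\in V_a$. In phase $(\psi,\{a,b\})$, the inspector takes a track $e$ that avoids both carriers' tracks, so $e=\{z_a,z_b\}$. Hence $z_1,\dots,z_q$ form a clique. This proves (1).

*Unit lengths and degree three.* Let $m'$ be the number of arcs and $r=\lceil\log m'\rceil$. Replace each vertex by a binary in-tree and a binary out-tree, with an arc from the root of the former to the root of the latter. The trees have one leaf at depth $r$ for each entering and each leaving arc, respectively. For a terminal, one of the trees is just a root, and this root becomes the new terminal. Replace an arc of length $w$ by a path with $(2r+2)w-(2r+1)$ arcs between its two leaves.

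An $s_j$-$t_j$-path of length $\Lambda$ now has length $(2r+2)\Lambda+1$, and disjointness is preserved. The new graph is subcubic, its terminals have degree one, and its size is $F(q,k)\operatorname{poly}(\nu)$ for a computable $F$.

Finally, given $q$, choose the smallest $k$ with $k/\alpha(k)>q$. By (1), an $\alpha(k)$-approximation returns more than $q$ paths exactly if $H$ has a $q$-clique. Since $k$ depends only on $q$, a running time of $f(k)\operatorname{poly}(n)$ implies FPT = W[1]. ∎

Before the lengths are removed, the instance has $2^{O(q)}\nu^3k^2\log k$ arcs, and each length has $O(k\log\sigma+\log\nu)$ bits. Taking $k$ to be a sufficiently large constant power of $2^q\nu$ gives the following.

**Corollary 1.** *For every $\varepsilon>0$, distinguishing $\mathrm{OPT}=k\ge m^{1/2-\varepsilon}$ from $\mathrm{OPT}\le q$ is* W[1]*-hard for the parameter $q$ on directed graphs with positive integer lengths.*

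### 3.2 Undirected graphs

The next two theorems come from a single construction. Both hold on unweighted undirected subcubic graphs with terminals of degree one.

**Theorem 2.** *Unless* NP ⊆ BPSUBEXP, *there is a constant $c$ such that MDSP has no $\sqrt m/\log^c m$-approximation. More precisely, for $c>6$, such an approximation gives a randomized $2^{O(q^{2/(c-6)})}$-time algorithm for 3-Sat with $q$ clauses. Unless* NP ⊆ BPQP, *there is no $\sqrt m/2^{(\log m)^\varepsilon}$-approximation for any $\varepsilon\in(0,1)$.*

**Theorem 3.** *Unless* FPT = W[1], *MDSP has no $k^{1-\varepsilon}$-approximation in $f(k)\operatorname{poly}(n)$ time for any $\varepsilon>0$.*

Two undirected shortest paths that meet twice can exchange subpaths. We therefore let any two pairs interact in only one place. We first describe the interaction as a labeling problem and then realize it by a graph.

**Schedules.** Let $H$ be an instance of Multicolored Clique. Let $B\ge2$ be a power of two, $d\ge1$, and $k=B^d$. We index the terminal pairs by $0,\dots,k-1$ and call these indices *wires*. A *block of level* $r\in[d]$ is a set of wires of the form $\{zB^r,\dots,(z+1)B^r-1\}$. There are fewer than $k$ blocks.

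A *schedule* assigns a value $\varphi(i,J)\in\{0\}\cup[q]$ to every wire $i$ and every block $J$ with $i\notin J$. The block $J$ is *marked* for $i$ if $\varphi(i,J)\ne0$. Let $\operatorname{load}(i,j)$ be the number of blocks that are marked for $i$ and contain $j$. Put
$$\rho=\frac1{2B^2d},\qquad \kappa=2\log k+3,\qquad M=\Big\lceil\frac{24q}{\rho}\ln(qk)\Big\rceil,\qquad g=2dBM^2.$$

Let $T$ be a set of wires and $J$ a block disjoint from $T$. We call $J$ *deficient* for $T$ if, for some color $c$, fewer than $\kappa$ wires $i\in T$ have $\varphi(i,J)=c$. A schedule is *good* if it has the following two properties.

- **(S1)** For any two distinct blocks $I,J$ of the same level $r$, fewer than $\kappa$ wires $i\in I$ satisfy $\max_{j\in J}\operatorname{load}(i,j)\ge r$.
- **(S2)** For every set $T$ of $M$ wires, fewer than $M$ blocks are deficient for $T$.

In a *random schedule*, the values $\varphi(i,J)$ are independent. Each color has probability $\rho/q$, and $0$ has probability $1-\rho$.

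**Lemma 1.** *A random schedule is good with probability at least $3/4$.*

*Proof.* For (S1), fix $I$ and $J$. For each $i$ and $j$, we have $\Pr[\operatorname{load}(i,j)\ge r]\le(d\rho)^r$. So a wire $i\in I$ satisfies the inequality in (S1) with probability at most $(Bd\rho)^r$, independently of the other wires. The probability that $\kappa$ wires of $I$ do so is at most
$$B^{r\kappa}(Bd\rho)^{r\kappa}\le2^{-\kappa}=\frac1{8k^2}.$$
Thus (S1) fails with probability at most $1/8$.

For (S2), fix $T$, $J$, and a color $c$. The expected number of $i\in T$ with $\varphi(i,J)=c$ is at least $24\ln(qk)\ge2\kappa$. By the Chernoff bound, this number is below $\kappa$ with probability at most $(qk)^{-3}$. Hence $J$ is deficient for $T$ with probability at most $k^{-3}$, independently for different $J$. A union bound over $T$ and over sets of $M$ blocks shows that (S2) fails with probability at most $k^Mk^Mk^{-3M}\le1/8$. ∎

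**Labelings.** Let $\operatorname{dep}(i,J)$ be the number of blocks that are marked for $i$ and properly contain $J$. Wire $i$ *holds* a block $J$ of level $r$ if $J$ is marked for $i$ and $\operatorname{dep}(i,J)<r$.

A *labeling* of $i$ chooses a label $x_i(J)\in\{0,\dots,\nu-1\}$ for every block $J$ that $i$ holds. For each such $J$, wire $i$ then *shows* the vertex $v^{\varphi(i,J)}_{x_i(J)}$ to all wires of $J$. Labelings of two wires $i$ and $j$ are *compatible* if every vertex that $i$ shows to $j$ is equal or adjacent to every vertex that $j$ shows to $i$.

**Lemma 2.** *If $H$ has a $q$-clique, then all $k$ wires have pairwise compatible labelings. If the schedule is good and $g$ wires have pairwise compatible labelings, then $H$ has a $q$-clique.*

*Proof.* For the first claim, show only vertices of the clique.

For the second, let $S$ be the set of $g$ wires. Call a block *heavy* if it contains at least $M$ wires of $S$. The block of level $d$ is heavy. Assign every wire of $S$ to the smallest heavy block containing it. A block receives wires only from its at most $B$ non-heavy children, which at level one are single wires. It thus receives fewer than $BM$ wires. Consequently, there are more than $2dM$ heavy blocks, and we can choose $2M$ of them on a common level $r$.

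In each chosen block $I$, fix a set $T_I\subseteq S\cap I$ of size $M$. By (S2), at most $2M(M-1)<\binom{2M}2$ ordered pairs $(I,J)$ of chosen blocks have $J$ deficient for $T_I$. So there are distinct chosen blocks $I,J$ such that $J$ is not deficient for $T_I$ and $I$ is not deficient for $T_J$.

Fix a color $c$. At least $\kappa$ wires $i\in T_I$ have $\varphi(i,J)=c$. If such a wire does not hold $J$, then $\operatorname{load}(i,j)\ge r$ for all $j\in J$. By (S1), one of these wires therefore holds $J$. It shows a fixed vertex $z_c\in V_c$ to all wires of $J$. In the same way, some wire of $T_J$ shows a fixed vertex $z'_c\in V_c$ to all wires of $I$.

By compatibility, $z_c$ is equal or adjacent to $z'_{c'}$ for all colors $c,c'$. Since $V_c$ is independent, $z_c=z'_c$. Hence $z_1,\dots,z_q$ form a clique. ∎

**Lanes.** A labeling of $i$ determines, for each $j\ne i$, the number
$$o_i(j)=\sum_{J\ni j,\ J\text{ held by }i}x_i(J)\,\nu^{\operatorname{dep}(i,J)}.$$
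We call its possible values the *lanes* of $i$ at $j$. The exponents in the sum are distinct and smaller than $\operatorname{load}(i,j)$. Thus a lane determines the labels occurring in the sum, and
$$0\le o_i(j)<A(i,j):=\nu^{\operatorname{load}(i,j)}.$$
Compatibility of $i$ and $j$ depends only on the two lanes $o_i(j)$ and $o_j(i)$.

An interval of wires is *dyadic* if it has the form $\{z2^r,\dots,(z+1)2^r-1\}$. Consider a dyadic interval $U$ of size $2N$. We call the wires $i_1>\dots>i_N$ of its lower half *rows* and the wires $j_1<\dots<j_N$ of its upper half *columns*. All statements about rows below have symmetric versions for columns.

Blocks are dyadic, so a block that contains a column and misses a row consists of columns only. Moreover, for every wire $i$ and block $J\not\ni i$, exactly one $U$ has $i$ in one half and $J$ inside the other.

We will draw the rows and columns as a grid. Reserving the maximum number of lanes everywhere would be too expensive for Theorem 2. The next lemma lets the rows bend slowly around the few places where many lanes are needed. Put
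$$\mu=\Big\lceil\sum_{r=1}^d(\nu/B)^r\Big\rceil,\qquad\beta=\kappa\mu .$$

**Lemma 3.** *For $a,b\in[N]$, define $Y(1,b)=0$ and*
$$Y(a+1,b)=\max_{b'\in[N]}\big\{Y(a,b')+A(i_a,j_{b'})-\beta|b-b'|\big\}.$$
*If (S1) holds, then for all admissible indices,*
$$Y(a+1,b)\ge Y(a,b)+A(i_a,j_b),\qquad|Y(a,b+1)-Y(a,b)|\le\beta,\qquad0\le Y(a,b)\le3\beta N.$$

*Proof.* Only the last upper bound is not immediate, and it suffices to prove it for $a=N+1$. Unfolding the recurrence gives indices $b_1,\dots,b_N$ with
$$Y(N+1,b)\le\sum_{a=1}^NA(i_a,j_{b_a})-\beta D,\qquad\text{where } D=\sum_{a<N}|b_{a+1}-b_a|.$$

Fix $r\ge1$ with $B^r\le N$. For a level-$r$ block $I$ of rows, let $D_I$ be the difference between the largest and the smallest $b_a$ with $i_a\in I$. The corresponding columns meet at most $2+D_I/B^r$ blocks of level $r$, and $\sum_ID_I\le D$. By (S1), at most $\kappa(2N+D)/B^r$ indices $a$ therefore have $\operatorname{load}(i_a,j_{b_a})\ge r$.

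No load between a row and a column exceeds $\log_BN$. Hence
$$\sum_aA(i_a,j_{b_a})\le N+\sum_{r=1}^d\nu^r\,\frac{\kappa(2N+D)}{B^r}\le N+\beta(2N+D).$$
It follows that $Y(N+1,b)\le3\beta N$. ∎

Exchanging rows and columns gives numbers $X(b,a)$ with the same properties. In particular, $X(b+1,a)\ge X(b,a)+A(j_b,i_a)$.

**Lemma 4.** *Given $H$ and a schedule satisfying (S1), one can construct in $\operatorname{poly}(|H|,k,\nu^d)$ time an unweighted undirected subcubic graph, with terminals $s_i,t_i$ of degree one for every wire $i$, such that:*

1. *the shortest $s_i$-$t_i$-paths correspond bijectively to the labelings of $i$;*
2. *shortest paths of two wires are vertex-disjoint if and only if their labelings are compatible.*

*For $\nu=3$, $B=4$, and a random schedule, the expected number of edges is $O(k^2\log^2k)$, where the number is counted as zero if (S1) fails.*

*Proof.* We build a *crossbar* for every dyadic interval of size at least two and then connect the crossbars recursively. We use positive integer lengths and subdivide the edges at the end.

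*Auxiliary numbers.* For $b\ge1$, let $\gamma_b$ be $20\beta$ times the largest power of two dividing $b$. Place the wires on a line, with distance $\gamma_i$ between $i-1$ and $i$, and let $\Delta$ denote distance on this line. In an interval of size $2N$, we have
$$\Delta(i_b,i_{b+1})=\Delta(j_b,j_{b+1})=\gamma_b\quad(b<N),\qquad\Delta(i_1,j_1)=20\beta N.$$

For $1\le b<N$, let $\delta_b=\nu^r$, where $r\ge0$ is maximal with $B^r\mid b$. The columns $j_b$ and $j_{b+1}$ lie in the same blocks of level greater than $r$. Held blocks of level at most $r$ have exponents below $r$, so they contribute less than $\nu^r$ to a lane. Every labeling of a row $i$ therefore satisfies
$$|o_i(j_{b+1})-o_i(j_b)|<\delta_b.\tag{2}$$
Also, $\sum_{b<N}\delta_b\le(1+\mu)N\le\beta N$. Define
$$P_1=12\beta N,\qquad P_{b+1}=P_b+\gamma_b+5\beta+3\delta_b,\qquad L_N=P_N+24\beta N.$$
Then $L_N=O(\beta N\log(2N))$, and two wires of the same half have $\Delta$-distance less than $L_N$. Furthermore,
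$$P_a\le\Delta(i_a,i_1)+20\beta N=\Delta(i_a,j_1).\tag{3}$$

*The crossbar.* Every vertex receives coordinates $(x,y)$ and belongs to a *cell* $(a,b)\in[N]^2$. For each lane $u$ of $i_a$ at $j_b$ and each lane $v$ of $j_b$ at $i_a$, the cell $(a,b)$ has a *crossing* $(u,v)$ at
$$x=P_b+3\big(X(b,a)+v\big),\qquad y=P_a+3\big(Y(a,b)+u\big).$$
It consists of a *row edge* and a *column edge*. Both have length one, start at $(x,y)$, and end at $(x+1,y+1)$. They are vertex-disjoint if the lanes $u$ and $v$ are compatible, and they are identified otherwise. This is the crossing gadget of [2].

Row $i_a$ has an *entry* at $(0,P_a)$ in cell $(a,1)$ and an *exit* at $(L_N,P_a)$ in cell $(a,N)$. We connect its row edges by *row links*. A link leaves a row edge at its end and reaches a row edge at its start. Its length is the difference of the $x$-coordinates of its ends. There are three kinds.

- (L1) Within a cell, link the crossings of each lane $u$ in increasing order of $v$.
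- (L2) Link the last crossing of lane $u$ in cell $(a,b)$ to the first crossing of lane $u'$ in cell $(a,b+1)$ whenever some labeling has $o_{i_a}(j_b)=u$ and $o_{i_a}(j_{b+1})=u'$.
- (L3) Link the entry to the first crossing of each lane in cell $(a,1)$, and the last crossing of each lane in cell $(a,N)$ to the exit.

Columns are treated symmetrically, with $x$ and $y$ exchanged.

We claim that a row link from $(x,y)$ in cell $(a,b)$ to $(x',y')$ in cell $(a,b')$ satisfies
$$x'-x>|y'-y|+\Delta(j_b,j_{b'}).\tag{4}$$
For (L1), we have $x'-x\ge2$ and $|y'-y|=1$. For (L2), Lemma 3 and (2) give $x'-x\ge\gamma_b+5\beta+3\delta_b+2$ and $|y'-y|\le3\beta+3\delta_b$. For (L3), Lemma 3 gives $x'-x\ge12\beta N$ and $|y'-y|\le9\beta N$. This proves (4). In the last two cases, the slack exceeds $2\beta$.

We use this slack to reduce the degrees. At most $\nu^d$ row links of kinds (L2) and (L3) meet at a vertex. Moreover, $\nu^d\le2^{\beta-1}$, since $d\log\nu\le d\log B+d\mu\le2\mu\log k$. At each vertex where such links end, attach a subcubic tree whose root has one child and which has one leaf at depth $\beta$ per link. Move the ends of the links to these leaves.

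The tree vertices keep the cell and the $y$-coordinate of the root. Their $x$-coordinate moves by one per edge toward the other ends of the links. Tree edges count as row links of length one. Each affected link becomes shorter by $2\beta$, so all row links still satisfy (4). Do the same for the columns. A vertex of a crossing now meets its crossing edge, at most one row link, and at most one column link. Entries and exits have degree one.

*Distances in a crossbar.* Consider a path from $(x,y)$ in cell $(a,b)$ to $(x',y')$ in cell $(a',b')$. Summing over its edges, and using (4) and its column version, we find that its length is at least each of
$$|x-x'|+\Delta(i_a,i_{a'})\qquad\text{and}\qquad|y-y'|+\Delta(j_b,j_{b'}).$$
The first bound is strict if the path uses a column link. Together with (3), this gives the following for a path from the entry of a row $i$ to the exit of a wire $j$.

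- (D1) If $j$ is a row, the length is at least $L_N+\Delta(i,j)$. Equality holds exactly if $j=i$ and the path follows row edges and row links in the direction of increasing $x$. We call such a path a *route*.
- (D2) If $j$ is a column, the length is at least $L_N-\Delta(i,j_1)+\Delta(j_1,j)$.

A route chooses one lane in each cell of its row, and consecutive lanes agree on all held blocks that contain both columns. Blocks are intervals. The routes of $i$ therefore correspond bijectively to the choices of labels for the blocks of columns that $i$ holds. A row route and a column route intersect exactly if their lanes in their common cell are incompatible. Routes of different rows are disjoint, and so are routes of different columns.

*Assembling the crossbars.* For each dyadic interval $U$, we define a graph $G_U$ with an *input* and an *output* for every wire of $U$, and a number $\lambda_{|U|}$. If $|U|=1$, the graph is a single vertex, which is both input and output, and $\lambda_1=0$.

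If $|U|=2N$, take the crossbar of $U$ and the graphs of the two halves. For every wire, join its exit to its input in the graph of its half by a *connector* of length $L_N$. The entries are the new inputs, the outputs are inherited, and $\lambda_{2N}=2L_N+\lambda_N$.

We prove the following by induction.

> Every path in $G_U$ from the input of $i$ to the output of $i'$ has length at least $\lambda_{|U|}-\Delta(i,i')$. For $i=i'$, equality holds exactly for the concatenations of routes and connectors of $i$.

The case $|U|=1$ is trivial. Let $|U|=2N$, and assume by symmetry that $i$ is a row. The path uses an odd number of the new connectors. Let the last one belong to wire $j$, which lies in the same half as $i'$. By induction, the remainder of the path has length at least $\lambda_N-\Delta(j,i')$.

If the path uses at least three new connectors, its length is at least $3L_N+\lambda_N-\Delta(j,i')>\lambda_{2N}$. So suppose that it uses one.

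If $j$ is a row, then (D1) bounds the length from below by
$$\lambda_{2N}+\Delta(i,j)-\Delta(j,i')\ge\lambda_{2N}-\Delta(i,i').$$
For $i=i'$, equality requires equality in (D1). Then $j=i$, the path begins with a route, and induction describes the remainder.

If $j$ is a column, then so is $i'$. Now (D2) bounds the length from below by
$$\lambda_{2N}-\Delta(i,j_1)+\Delta(j_1,j)-\Delta(j,i')\ge\lambda_{2N}-\Delta(i,j_1)-\Delta(j_1,i')=\lambda_{2N}-\Delta(i,i').$$
This completes the induction.

Take $U=\{0,\dots,k-1\}$, and let $s_i$ and $t_i$ be the input and output of wire $i$. Each block held by $i$ is labeled in exactly one crossbar, which gives property 1. Any two wires occur as a row and a column in exactly one crossbar, which gives property 2. The claims on degrees and running time follow from the construction.

*Expected size.* Let $\nu=3$ and $B=4$. Then $\mu\le3$, so $\beta=O(\log k)$. For all $i\neq j$,
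$$\mathbb E\big[A(i,j)^2\big]\le(1+8\rho)^d<2.$$
By Cauchy–Schwarz, $\mathbb E[A(i,j)A(i,j')]<2$ as well.

Consider a row $i$ in a crossbar. Cut $[0,L_N]$ at the $x$-coordinates of the first crossings of its cells. Over each piece, the edges and links of the row have total length at most $A(i,j)A(i,j')$ times the length of the piece, where $j,j'$ are the columns at its ends. For the two outer pieces, take $j=j'$.

The cut points depend only on the schedule values of the columns. So does the event that all $X(b,a)$ are at most $3\beta N$, which is implied by (S1). The numbers $A(i,\cdot)$ are independent of these values. Hence the row contributes expected length at most $2L_N$, counting zero when (S1) fails. The same holds for columns. Including the connectors, the expected number of edges is at most
$$k\sum_{N=1,2,4,\dots,k/2}3L_N=O(k^2\log^2k).\qquad∎$$

*Proof of Theorem 2.* Turn a formula with $q$ clauses into an instance $H$ with $\nu=3$. Let $B=4$ and $k=4^d\ge q$, so that $g=O(q^2\log^5k)$. Draw a random schedule. If it violates (S1), which can be checked in $\operatorname{poly}(k)$ time, answer arbitrarily. Otherwise apply Lemma 4.

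By Lemma 1 and Markov's inequality, with probability at least $2/3$ the schedule is good and $k\le m=O(k^2\log^2k)$. In that case, Lemmas 2 and 4 give $\mathrm{OPT}=k$ for a satisfiable formula and $\mathrm{OPT}<g$ for an unsatisfiable one.

Let $h$ be non-decreasing. On a satisfiable formula, a $\sqrt m/h(m)$-approximation returns $\Omega(h(k)/\log k)$ paths. It therefore decides satisfiability in $\operatorname{poly}(k)$ time whenever
$$h(k)\ge Cq^2\log^6k$$
for a suitable constant $C$.

For $h(m)=\log^cm$, we can satisfy this with $\log k=O(q^{2/(c-6)})$. If such approximations exist for all $c$, then NP ⊆ BPSUBEXP. For $h(m)=2^{(\log m)^\varepsilon}$, we can take $\log k=O((\log q)^{1/\varepsilon})$, which gives NP ⊆ BPQP. ∎

*Proof of Theorem 3.* Fix $d=\lceil6/\varepsilon\rceil$. Since $g=O(d^3B^5q^2\log^2(qk))$, there is a power of two $B$, computable from $q$, with $g\le B^6\le k^\varepsilon$. A good schedule exists by Lemma 1. Goodness does not involve $\nu$ or the edges of $H$, so exhaustive search finds a good schedule in time depending only on $q$.

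As $d$ is constant, Lemma 4 runs in $\operatorname{poly}(|H|,k)$ time. By Lemma 2, a $k^{1-\varepsilon}$-approximation returns at least $g$ paths exactly if $H$ has a $q$-clique. ∎

The ratio $R=\sqrt m/\log^cm$ cannot be NP-hard on these graphs unless NP has quasi-polynomial-time algorithms. Indeed, if half of the paths in an optimal solution have at most $R/2$ vertices, then the greedy algorithm finds at least $\mathrm{OPT}/R$ paths. Otherwise $\mathrm{OPT}=O(m/R)$, so $O(\log^{2c}m)$ paths suffice. These can be found in quasi-polynomial time by applying [18] to all sets of at most that many pairs.

As observed in [2], vertex-disjointness and edge-disjointness coincide in subcubic graphs with terminals of degree one.

**Corollary 2.** *Theorems 1, 2, and 3 also hold for Maximum Edge-Disjoint Shortest Paths.*

## 4 Lossy Kernels

The greedy algorithm gives a constant-size $\lceil\sqrt\ell\rceil$-approximate kernel [2]. We show that polynomial size does not allow a smaller exponent.

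Our composition uses the triangular selector with which Bentert, Fomin, and Golovach excluded exact kernels. Their analysis needs all pairs to be linked. We add lengths that make the selector work for every subset of the pairs.

**Proposition 1.** *Let $H_1,\dots,H_t$ be graphs on $[N]$, where $t$ is a power of two. In polynomial time, one can construct an undirected instance of MDSP with $N$ pairs and positive integer lengths bounded by $\operatorname{poly}(N,t)$ such that* OPT *is the largest independence number among $H_1,\dots,H_t$, and*
$$\ell=\mathrm{OPT}\cdot(N+1)(1+\log t).$$

*Proof.* We first work with acyclic digraphs and arbitrary integer lengths. Call such an instance *$W$-balanced* if $\operatorname{dist}(s_i,t_i)=0$ for all $i$ and every $s_i$-$t_j$-path has length at least $-(W-1)|i-j|$.

*One graph.* We use a directed version of the grid in [2]. For each $i\in[N]$, take a directed path
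$$Q_i=(s_i,z_{i,1},\dots,z_{i,N},t_i).$$
The arc entering $z_{i,i}$ has length $-1$, the arc entering $t_i$ has length $1$, and all other arcs have length $0$. Identify $z_{i,j}$ with $z_{j,i}$ whenever $\{i,j\}$ is an edge of the given graph.

Along an arc between $z$-vertices, the sum of the two indices increases, and neither their minimum nor their maximum decreases. So the digraph is acyclic, and an $s_i$-$t_j$-path can visit $z_{c,c}$ only if $i\le c\le j$. The instance is thus $2$-balanced.

An $s_i$-$t_i$-path of length $0$ must visit $z_{i,i}$. It cannot leave $Q_i$ earlier, since the larger index would then exceed $i$. It cannot leave $Q_i$ later, since the smaller index would then exceed $i$. Hence $Q_i$ is the only shortest $s_i$-$t_i$-path, and OPT equals the independence number.

*Merging two instances.* Let $G^0$ and $G^1$ be $W$-balanced, with terminals $s^x_i,t^x_i$ in $G^x$. Add vertices $u_{i,j}$ for $1\le i\le j\le N$, with arcs $u_{i,j}\to u_{i,j+1}$ and $u_{i,j}\to u_{i-1,j}$ of length $0$ wherever both ends exist. Add a copy of this triangle on vertices $u'_{i,j}$, with all arcs reversed. The new terminals are $s_i=u_{i,i}$ and $t_i=u'_{i,i}$. For each $a\in[N]$, add the arcs
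$$u_{a,N}\to s^1_a\ \text{ and }\ t^0_a\to u'_{a,N}\quad\text{of length }-Wa,$$
$$u_{1,a}\to s^0_a\ \text{ and }\ t^1_a\to u'_{1,a}\quad\text{of length }Wa.$$

An $s_i$-$t_j$-path through $G^1$ enters at some $s^1_a$ with $a\le i$ and leaves at some $t^1_b$ with $b\ge j$. Its length is at least
$$W(b-a)-(W-1)|a-b|.$$
This equals $b-a$ if $b\ge a$, and it is at least $-(2W-1)|i-j|$ otherwise. For $i=j$, the length is therefore non-negative, and it is zero exactly if $a=b=i$ and the part inside $G^1$ is shortest. Paths through $G^0$ are symmetric, with $a\ge i$ and $b\le j$. So the new instance is $2W$-balanced.

Outside $G^1$, a shortest path of pair $i$ through $G^1$ uses exactly the vertices $u_{i,*}$ and $u'_{*,i}$. Outside $G^0$, a shortest path of pair $j$ through $G^0$ uses exactly the vertices $u_{*,j}$ and $u'_{j,*}$. These two paths share $u_{i,j}$ if $i<j$, and they share $u'_{j,i}$ if $j<i$. Shortest paths of different pairs through the same $G^x$ are disjoint outside $G^x$.

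Hence the new optimum is the larger of the two old ones, and each shortest path gains $N+1$ arcs. Merging along a complete binary tree gives a single instance whose shortest terminal paths have $(N+1)(1+\log t)$ arcs. Throughout, $W\le2t$.

*Removing the directions.* Let $\tau$ be a topological numbering, and let $R$ be one plus the sum of the absolute values of all lengths. Add $R(\tau(v)-\tau(u))$ to the length of each arc $u\to v$, and forget its direction. All lengths are now positive and polynomially bounded.

Every directed $s_i$-$t_i$-path gains exactly $R(\tau(t_i)-\tau(s_i))$. A path that uses an arc backwards gains at least $2R$ more, while its old length is greater than $-R$. So the shortest terminal paths are unchanged. ∎

**Theorem 4.** *Let $\varepsilon\in(0,1/2)$. Unless* NP ⊆ coNP/poly, *MDSP parameterized by $\ell$ has no polynomial-size $\ell^{1/2-\varepsilon}$-approximate kernel. This holds on undirected graphs with polynomially bounded positive integer lengths.*

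*Proof.* Assume that such a kernel exists. We give a protocol for $t$ formulas of size at most $s$, where $t$ is a power of two and polynomial in $s$.

The first player applies Fact 1 with $\delta=\varepsilon/2$ to each formula. The independence number is multiplicative under lexicographic products. By taking lexicographic powers, she can therefore ensure that each graph has between $s$ and $\operatorname{poly}(s)$ vertices. She groups the graphs by their number $N$ of vertices, fills each group up to $t$ graphs by repetition, and applies Proposition 1 to each group.

For each resulting instance, there are only $N$ possible values of $\ell$, and she runs the kernel with each of them. Runs that exceed the time or size bound are discarded. She sends the reduced instances to the second player, who returns optimal solutions. She lifts these and accepts if, for some group, she obtains a feasible solution with more than $N^{\varepsilon/2}$ paths.

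If all formulas are unsatisfiable, no such solution exists. If one is satisfiable, its group has $\mathrm{OPT}\ge N^{1-\varepsilon/2}$ and $\ell\le2N^2(1+\log t)$. For large $s$, the run with the correct value of $\ell$ then yields at least
$$\frac{N^{1-\varepsilon/2}}{\ell^{1/2-\varepsilon}}\ge\frac{N^{3\varepsilon/2}}{\sqrt{2+2\log t}}>N^{\varepsilon/2}$$
paths. Inputs with bounded $s$ are solved directly. The protocol is thus correct.

Its cost is $(s\log t)^{O(1)}$, with an exponent that does not depend on $t$. If $t$ is a sufficiently large polynomial in $s$, the cost is $O(t)$, and Fact 2 gives NP ⊆ coNP/poly. ∎

## 5 Conclusion

On unweighted directed graphs, FPT ≠ W[1] alone excludes every $o(k)$-approximation for MDSP in $f(k)\operatorname{poly}(n)$ time. On unweighted undirected graphs, the best polynomial-time ratio lies between $\sqrt m/\log^{O(1)}m$ and $O(\sqrt m)$ unless NP ⊆ BPSUBEXP. For polynomial-size lossy kernels, the exponent $1/2$ in the ratio is optimal unless NP ⊆ coNP/poly.

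Three gaps remain. We do not know whether some ratio $o(\sqrt m)$ is achievable in polynomial time. The kernel lower bound uses edge lengths and leaves a factor of $\ell^{o(1)}$ undecided. Finally, the proof of Theorem 1 depends on arc directions, and for undirected graphs we only reach $k^{1-\varepsilon}$.

**Open Problem 1.** *Does* FPT ≠ W[1] *exclude an $o(k)$-approximation in $f(k)\operatorname{poly}(n)$ time on undirected graphs?*
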